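\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\Large Contact Forms on Filiform Lie Groups: \newline
a Short Proof of Existence and Uniqueness}

\bigskip\bigskip

\noindent {\LARGE Introduction}

\medskip

Throughout, $G$ is a connected Lie group of dimension $2p+1\geq 3$ and $\g$ is its Lie algebra. A linear form $\alpha$ on $\g$ has the differential $d\alpha(x,y)=-\alpha([x,y])$. It is a \textit{contact form} when
\[
\alpha\wedge(d\alpha)^{p}\neq 0 .
\]
This holds exactly when the left invariant extension of $\alpha$ is a contact form on $G$, so all the work takes place in $\g$. Two pairs $(\g_1,\alpha)$ and $(\g_2,\beta)$ are \textit{contacto-isomorphic} if $\alpha=\varphi^{*}\beta$ for some Lie algebra isomorphism $\varphi:\g_1\to\g_2$.

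The main result of Khakimdjanov, Goze and Medina \cite{KGM} describes the contact forms on a filiform Lie algebra. It has two parts, called Theorems 4 and 5 in their introduction. The first says that a contact form exists if and only if $p-1$ explicit linear combinations $A_j$ of the structure constants are all nonzero. The second says that the form is then unique, up to an automorphism and a scalar. We give a shorter proof of both parts.

In \cite{KGM} the two directions of the criterion are treated separately, and necessity is obtained by an induction which extracts the factors of $(d\alpha)^p$ one by one. Uniqueness is then proved by removing the coordinates of $\alpha$ one at a time, with automorphisms built from the numbers $A_j$. The criterion is taken up again in \cite{GR} and \cite{Re}.

Each part can also be reached by another known route. Burde and Dekimpe \cite[Theorem 6.3]{BD} characterize the filiform Lie algebras of index one, which are exactly the contact ones. They write, in an adapted basis, the linear system defining the stabilizer of a form and examine its matrix. Uniqueness is a case of the flat orbit theorem of Moore and Wolf \cite{MW} (see also \cite[Theorem 3.2.3]{CG}). The usual proof of that theorem shows that a coadjoint orbit is open in an affine subspace, and then appeals to the closedness of the orbits of unipotent groups.

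Our argument is organized as follows.

Section 1 proves uniqueness by one step of Newton's method, repeated along the descending central series. It uses no basis, no structure constants and no topology, and it applies to every nilpotent Lie algebra. Successive approximation is a classical device for unipotent groups, and the proof in \cite{KGM} is an instance of it. The saving comes from solving the whole linearized equation at each step, after which nothing has to be known about the brackets.

Section 2 obtains the criterion, in both directions at once, from the equality
\[
1+2+\cdots+(2p+1)=(p+1)(2p+1).
\]
It needs no induction, no matrix and no discussion of stabilizers. The weights used there, and the idea of passing to the leading part, are those of Millionschikov's study of symplectic filiform Lie algebras \cite{Mi}. The result of \cite{KGM} is stated in full in Theorems \ref{exist} and \ref{unique}.

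Section 3 draws a consequence for symplectic Lie algebras.

The statements below are known; only the proofs are our contribution. None of the results cited is used in them. Our convention for exterior products is $(\alpha\wedge\beta)(x,y)=\alpha(x)\beta(y)-\alpha(y)\beta(x)$.

\section{Nilpotent contact Lie algebras}

In this section we show that a contact form on a nilpotent Lie algebra is determined, up to an automorphism, by its value on a central vector. We write $C^0\g=\g$ and $C^k\g=[\g,C^{k-1}\g]$. An automorphism is \textit{inner} if it is a product of automorphisms $\exp(\ad x)$ with $x\in\g$.

\begin{theorem}\label{newton}
Let $\alpha$ be a contact form on a nilpotent Lie algebra $\g$, and let $z\neq0$ be a central vector. If $\beta\in\g^{*}$ satisfies $\beta(z)=\alpha(z)$, then $\beta=\varphi^{*}\alpha$ for an inner automorphism $\varphi$. In particular $\beta$ is a contact form.
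\end{theorem}

\noindent {\it Proof.} As $(d\alpha)^p\neq0$, the linear map $x\mapsto\alpha\circ\ad x=-d\alpha(x,\cdot)$ has rank at least $2p$. Its image lies in the $2p$-dimensional space of forms vanishing at $z$, and so is the whole of that space. Hence there is $x\in\g$ with
\[
\alpha\circ\ad x=\beta-\alpha .
\]
The form $\alpha'=\alpha\circ\exp(\ad x)$ is again a contact form, and $\alpha'(z)=\beta(z)$. Expanding the exponential gives
\[
\alpha'-\beta=(\beta-\alpha)\circ\Big(\frac{\ad x}{2!}+\frac{(\ad x)^2}{3!}+\cdots\Big).
\]
The operator in the large parentheses maps $C^{k-1}\g$ into $C^{k}\g$. Thus, if $\alpha$ agrees with $\beta$ on $C^{k}\g$, then $\alpha'$ agrees with $\beta$ on $C^{k-1}\g$. We start from an index $k$ with $C^k\g=0$ and replace $\alpha$ by $\alpha'$, $k$ times over. The last form agrees with $\beta$ on $C^0\g=\g$. \hfill$\square$

\begin{remark}
$(a)$ The remark closing Section 2 of \cite{KGM} reports, from a direct check, that uniqueness holds for all nilpotent Lie algebras of dimension at most $7$. The proof above covers every dimension.

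$(b)$ Nilpotency cannot be dropped. Take a basis $(X,Y,Z)$ with $[X,Y]=Y$ and $Z$ central. The forms $Y^{*}+Z^{*}$ and $Z^{*}$ agree at $Z$, but the first is a contact form and the second is closed.
\end{remark}

\section{Contact filiform Lie algebras}

\subsection{Adapted bases}

A Lie algebra $\g$ of dimension $2p+1$ is \textit{filiform} if $\dim C^k\g=2p-k$ for $1\leq k\leq 2p$. In particular it is nilpotent.

Let $(X_0,\ldots,X_{2p})$ be a basis of $\g$, with dual basis $(\alpha_0,\ldots,\alpha_{2p})$, and put $X_m=0$ for $m>2p$. Let $\Delta$ be the set of pairs of integers $(k,r)$ with $k\geq1$ and $2k+2\leq r\leq 2p$. Define alternating bilinear maps $\mu_0$ and $\Psi_{k,r}$, for $(k,r)\in\Delta$, by
\begin{align*}
\mu_0(X_0,X_j)&=X_{j+1}, && j\geq 1,\\
\Psi_{k,r}(X_i,X_j)&=(-1)^{k-i}\binom{j-k-1}{k-i}X_{i+j+r-2k-1}, && 1\leq i\leq k<j\leq 2p .
\end{align*}
Their values on the other pairs $(X_i,X_j)$ with $i<j$ are zero.

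\begin{definition}
The basis is \textit{adapted} if the bracket of $\g$ has the form
\begin{equation}\label{law}
\mu=\mu_0+\sum_{(k,r)\in\Delta}a_{k,r}\Psi_{k,r}.
\end{equation}
\end{definition}

Vergne \cite{Ve} proved that every filiform Lie algebra of odd dimension has such a basis. As in \cite{KGM}, the basis is part of the data of the two theorems below.

\subsection{The existence criterion}

\begin{theorem}\label{exist}
Let $G$ be a filiform Lie group of dimension $2p+1$ whose Lie algebra has the law \eqref{law} in an adapted basis. Put
\[
A_j=\sum_{s=0}^{j-1}(-1)^s\binom{2j-s-2}{s}\,a_{p-j+s,\,2p-2(j-s-1)},\qquad 1\leq j\leq p-1 .
\]
Then every linear form $\alpha=b_0\alpha_0+\cdots+b_{2p}\alpha_{2p}$ satisfies
\begin{equation}\label{volume}
\alpha\wedge(d\alpha)^p=(-1)^p\,p!\;b_{2p}^{\,p+1}A_1\cdots A_{p-1}\;\alpha_0\wedge\alpha_1\wedge\cdots\wedge\alpha_{2p}.
\end{equation}
Consequently $G$ has a left invariant contact form if and only if all the $A_j$ are nonzero. In that case $\alpha$ is a contact form if and only if $b_{2p}\neq0$.
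\end{theorem}

\noindent {\it Proof.} Put $A_p=1$. We first read off from \eqref{law} that
\begin{equation}\label{brackets}
[X_i,X_l]=0\quad(i+l\geq 2p),\qquad [X_{p-j},X_{p+j-1}]=A_jX_{2p}\quad(1\leq j\leq p).
\end{equation}
The brackets with $X_0$ are given by $\mu_0$. For $i,l\geq1$, the vector $\Psi_{k,r}(X_i,X_l)$ is a multiple of $X_{i+l+1+(r-2k-2)}$, and $r-2k-2\geq0$. So it vanishes if $i+l\geq2p$. If $(i,l)=(p-j,p+j-1)$, only the terms with $r=2k+2$ and $p-j\leq k\leq p-1$ can contribute. Writing $k=p-j+s$ turns their sum into $A_jX_{2p}$.

Now give $\alpha_i$ the weight $i+1$, let weights add in exterior products, and put $N=2p+1$. The coefficient of $\alpha_i\wedge\alpha_l$ in $d\alpha$ is $-\alpha([X_i,X_l])$ for $i<l$. So by \eqref{brackets},
\[
\alpha=b_{2p}\,\alpha_{2p}+\cdots,\qquad
d\alpha=-b_{2p}\sum_{j=1}^{p}A_j\,\alpha_{p-j}\wedge\alpha_{p+j-1}+\cdots,
\]
where the terms shown have weight $N$ and the omitted terms have smaller weight.

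The product $\alpha\wedge(d\alpha)^p$ has $p+1$ factors. It is a multiple of $\alpha_0\wedge\cdots\wedge\alpha_{2p}$, whose weight is
\[
1+2+\cdots+N=(p+1)N .
\]
Each factor must therefore supply the full weight $N$, and the omitted terms contribute nothing. The $p$ two-forms $\alpha_{p-j}\wedge\alpha_{p+j-1}$ commute, have square zero, and have product $\alpha_0\wedge\cdots\wedge\alpha_{2p-1}$. Multiplying the terms shown gives \eqref{volume}. \hfill$\square$

\subsection{Uniqueness up to contacto-isomorphism}

\begin{theorem}\label{unique}
Let $\g$ be a filiform Lie algebra of dimension $2p+1$ with an adapted basis, and let $\alpha=b_0\alpha_0+\cdots+b_{2p}\alpha_{2p}$ be a contact form on $\g$. Then $\beta=b_{2p}\alpha_{2p}$ is a contact form, and $(\g,\alpha)$ is contacto-isomorphic to $(\g,\beta)$.
\end{theorem}

\noindent {\it Proof.} The vector $X_{2p}$ is central by \eqref{brackets}, and $\alpha(X_{2p})=\beta(X_{2p})$. Apply Theorem \ref{newton}. \hfill$\square$

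\begin{remark}
$(a)$ The proofs of existence and uniqueness are independent. In particular the second never divides by the $A_j$.

$(b)$ The value of $(d\alpha)^p$ behind \eqref{volume} already appears in \cite{KGM}, at the end of the induction mentioned in the introduction. The count of weights replaces that induction.

$(c)$ Both proofs hold without change for Lie algebras over any field of characteristic zero.
\end{remark}

\section{Nilpotent symplectic Lie algebras}

The last section of \cite{KGM} passes from contact Lie algebras of dimension at most $7$ to symplectic ones of dimension at most $6$. Theorem \ref{newton} justifies this passage in every dimension.

Let $(\mathfrak k,\omega)$ be a nilpotent \textit{symplectic} Lie algebra, meaning that $\omega$ is a closed nondegenerate two-form on $\mathfrak k$. Its \textit{contactization} is the nilpotent Lie algebra $\g=\mathfrak k\oplus\mathbb Rz$, in which $z$ is central and
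\[
[x,y]_{\g}=[x,y]_{\mathfrak k}+\omega(x,y)z,\qquad x,y\in\mathfrak k .
\]
Let $\pi:\g\to\mathfrak k$ be the projection, and let $\zeta$ be the linear form with kernel $\mathfrak k$ and $\zeta(z)=1$. Then $d\zeta=-\pi^{*}\omega$, so $\zeta$ is a contact form.

\begin{corollary}
Two nilpotent symplectic Lie algebras $(\mathfrak k_1,\omega_1)$ and $(\mathfrak k_2,\omega_2)$ are symplecto-isomorphic if and only if some Lie algebra isomorphism $\psi:\g_1\to\g_2$ of their contactizations sends $z_1$ to $z_2$.
\end{corollary}

\noindent {\it Proof.} A symplecto-isomorphism extends to such a $\psi$ by $z_1\mapsto z_2$. Conversely, given $\psi$, the contact form $\psi^{*}\zeta_2$ agrees with $\zeta_1$ at $z_1$. By Theorem \ref{newton} we may compose $\psi$ with an inner automorphism of $\g_1$, which fixes $z_1$, so that $\psi^{*}\zeta_2=\zeta_1$. Differentiating gives $\psi^{*}\pi_2^{*}\omega_2=\pi_1^{*}\omega_1$. So the induced isomorphism $\mathfrak k_1\to\mathfrak k_2$ pulls $\omega_2$ back to $\omega_1$. \hfill$\square$

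\begin{remark}
We do not rederive the list in dimension at most $6$, which \cite{KGM} gives without a detailed proof. Errors in it are pointed out in \cite{FC}, and it is recomputed in \cite{Fi}.
\end{remark}

\end{document}
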